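# A short proof of Krannich's theorem on the mapping class group of $\sharp^g(S^n\times S^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $n\ge3$, Krannich determined the mapping class group of $\sharp^g(S^n\times S^n)$ as a central extension by the group of homotopy $(2n+1)$-spheres. We give a short proof of the full theorem, including the splitting criterion. A homotopy sphere that is a product of commutators bounds a punctured bundle over a surface, and surgery on one isotropic vector reduces its identification to the theorem of Kervaire and Milnor.

## 1. Introduction

Throughout, $n\ge3$ is odd and $g\ge1$. Put
$$W_g=\sharp^g(S^n\times S^n),\qquad \Gamma=\Gamma_g=\pi_0\mathrm{Diff}^+(W_g).$$
The diffeomorphisms supported in a disc give a central subgroup $\Theta=\Theta_{2n+1}$, the group of homotopy $(2n+1)$-spheres. Let $\bar\Gamma=\Gamma/\Theta$, and let $\varepsilon\in H^2(\bar\Gamma;\Theta)$ be the class of the extension
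$$0\to\Theta\to\Gamma\to\bar\Gamma\to1. \tag{1}$$

Let $\Sigma_P\in\Theta$ be the boundary of the $E_8$-plumbing of signature $8$. Let $S\pi_nSO(n)$ be the image of $\pi_nSO(n)$ in $\pi_nSO(n+1)$. Let $Q$ be the plumbing, with intersection number $+1$, of two copies of the disc bundle over $S^{n+1}$ given by a generator of this group. Put $\Sigma_Q=\partial Q\in\Theta$. The integral cohomology classes in the following statement are defined in §2.

**Theorem** (Krannich [Kra, Theorems B and 3.22]). *We have*
$$\varepsilon=\begin{cases}
\frac{\mathrm{sgn}}8\cdot\Sigma_P & n\equiv1 \pmod 4,\\[3pt]
\frac{\mathrm{sgn}}8\cdot\Sigma_P+\frac{\chi^2}2\cdot\Sigma_Q & n\equiv3\pmod 4,\ n\ne3,7,\\[3pt]
\frac{\chi^2-\mathrm{sgn}}8\cdot\Sigma_Q & n=3,7.
\end{cases}\tag{2}$$
*The values of $\varepsilon$ on $H_2(\bar\Gamma)$ form the subgroup $\langle\Sigma_Q\rangle$ if $g=1$, and $\langle\Sigma_P,\Sigma_Q\rangle$ if $g\ge2$. The extension (1) splits if and only if $g=1$ and $n\equiv1\pmod4$.*

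### Earlier work

Kreck [Kr79] described $\Gamma$ up to extension problems. Fried [Fr] and Krylov [Kry] treated $S^3\times S^3$, and Crowley [Cr] determined $\bar\Gamma$ for $n=3,7$. Galatius and Randal-Williams [GRW] determined (1), up to automorphisms of $\Theta$, for $n\equiv5\pmod 8$ and $g\ge5$, using their theory of moduli spaces of manifolds. To my knowledge, Krannich's is the only proof of the full theorem. Recent papers such as [KKM] and [GrR] quote his results.

### What is new

The classes in (2) are defined by their values on surfaces and their restriction to a finite cyclic subgroup. Like [GRW] and [Kra], we check these two things. We replace each of the three hard parts of Krannich's proof by a direct argument.

1. **The coboundary.** Krannich realises $\bar\Gamma$ by diffeomorphisms fixing half of the boundary. This needs the surjectivity of a Gromoll map and the vanishing of the inertia group of $W_g$. He then identifies a transgression with an iterated Gromoll map, and assembles a coboundary from a bundle, a bordism of bundles and a surgery trace [Kra, §1.1, Theorem 3.12]. We use a *topological* bundle with a ball removed (Lemma 2), and none of these steps occurs. Its tangent bundle is read off from a clutching function, which replaces [Kra, Proposition 3.18].

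2. **Its boundary.** Krannich uses Wall's computation of the bordism groups of highly connected almost closed manifolds [Kra, §3.2]. We use one middle-dimensional surgery (Lemma 1).

3. **Signature $8$ in genus two.** Krannich uses $H_2(\mathrm{Sp}_4(\mathbb Z))$, a transfer, Sato's computation of the abelianisation of the level two subgroup, and the homology of $\mathrm{Sp}_4(\mathbb F_2)$ [Kra, Lemma 3.15]. We use two identities between transvections (§6).

### Notation and quoted results

Let $\Pi=\pi_nSO=\pi_{n+1}BO$. This is $\mathbb Z$ for $n\equiv3\pmod4$, and $\mathbb Z/2$ or $0$ otherwise. We fix a generator and regard $\Pi$ as a quotient of $\mathbb Z$. Put $d=2$ for $n=3,7$, and $d=1$ otherwise.

Let $W=W_g\setminus\operatorname{int}D^{2n}$. Let $H=H^n(W_g;\mathbb Z)$, with intersection form $\lambda$ and standard symplectic basis $e_i,f_i$. Put $q(\sum x_ie_i+y_if_i)=\sum x_iy_i \bmod 2$. Let $G=G_g$ be $\mathrm{Sp}_{2g}(\mathbb Z)$ for $n=3,7$, and the subgroup preserving $q$ otherwise. Let $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in G_1\subset G_g$.

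Besides textbook topology and elementary surgery, we use the following results. All of them predate [Kra], and (F1)–(F5) are also used there. Fact (F6) takes the place of the computation, quoted there, of the signatures realised by $\mathrm{Sp}_{2g}(\mathbb Z)$.

**(F1) Bundles over spheres** (see [BM], [Le, §1]). An oriented vector bundle of rank $n+1$ over $S^{n+1}$ is determined by its Euler number and its stable class in $\Pi$. For $n\neq3,7$ the Euler number is even. For $n=3,7$ the Hopf bundle has Euler number $1$ and generates $\Pi$. The bundles with Euler number $0$ form the group $S\pi_nSO(n)$, which maps isomorphically onto $d\Pi$.

**(F2) Kervaire–Milnor** [KM, §7]. If a compact stably parallelisable $(2n+2)$-manifold $N$ is bounded by a homotopy sphere, then $8\mid\mathrm{sgn}(N)$ and $\partial N=\frac{\mathrm{sgn}(N)}8\Sigma_P$. Moreover $\Sigma_P\ne0$.

**(F3) Schultz** [Sch, 3.2, 3.4] **and Kosinski** [Ko, pp. 238–239]. We have $\Sigma_Q=0$ for $n\equiv1\pmod4$, and $\Sigma_Q\ne0$ for $n\equiv3\pmod4$.

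**(F4) Kreck** ([Kr79]; see also [GRW, Lemma 1.5 and §7]). We have $\pi_0\mathrm{Diff}_\partial(W)\cong\Gamma$, and $\Theta=\pi_0\mathrm{Diff}_\partial(D^{2n})$ embeds centrally in this group. The action on $H$ gives a surjection $p\colon\bar\Gamma\to G$ with kernel $\mathrm{Hom}(H_n(W),S\pi_nSO(n))$. To evaluate $\phi\in\ker p$ on an embedded sphere, one isotopes $\phi$ to fix the sphere pointwise and takes its derivative on the once stabilised normal bundle.

**(F5) Symplectic groups.** For $g\ge3$, the group $\mathrm{Sp}_{2g}(\mathbb Z)$ is perfect, and the stabiliser of $q$ has abelianisation $\mathbb Z/4$, generated by $j$ [JM, Theorem 1.1 and p. 147]. For $g=1$ the stabiliser of $q$ is the classical theta group $\langle j,m\mid j^4,[j^2,m]\rangle$, where $m=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.

**(F6) Meyer** ([Me72, §4], [Me73, p. 246]; see also [KRW]). Let $S$ be a closed oriented surface with standard generators $\alpha_i,\beta_i$ of $\pi_1S$, and let $\rho\colon\pi_1S\to\mathrm{Sp}_{2g}(\mathbb Z)$. The cup product and $\lambda$ define a symmetric form $\langle\ ,\ \rangle_\rho$ on the twisted cohomology $H^1(S;H)$. Let $z$ generate $\pi_1\mathrm{Sp}_{2g}(\mathbb R)$. If lifts of $\rho(\alpha_i),\rho(\beta_i)$ to the universal cover satisfy $\prod[\tilde\alpha_i,\tilde\beta_i]=z^k$, then this form has signature $\pm4k$.

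Fact (F4) and the first part of (F5) are needed already to state the theorem.

The identification $\pi_0\mathrm{Diff}_\partial(D^{2n})=\Theta$ by twisted spheres depends on an orientation convention, and changing it negates $\varepsilon$. We fix the convention in §4, in agreement with [Kra].

## 2. The cohomology classes

Since $W$ is homotopy equivalent to a wedge of $n$-spheres, its oriented stable framings, up to homotopy, form a torsor under $[W,SO]=H\otimes\Pi$. Let $F$ be the framing which on each summand comes from $S^n\times S^n\subset\mathbb R^{n+1}\times\mathbb R^{n+1}$. Following [Cr] and [Kra], put
$$s(\phi)=\phi_*F-F\in H\otimes\Pi.$$

This is a crossed homomorphism. It vanishes on $\Theta$, because a disc can be chosen to miss the wedge of spheres. If $\phi$ fixes an embedded sphere pointwise, its derivative there is the identity plus its normal derivative. So on $\ker p$ the map $s$ is, up to sign, the stabilisation of the isomorphism in (F4). By (F1),
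$$(s,p)\colon\bar\Gamma\to(H\otimes\Pi)\rtimes G$$
is injective and maps $\ker p$ onto $H\otimes d\Pi$.

For $n\ne3,7$ the map $(s,p)$ is therefore an isomorphism. In this case we regard $G$ as the subgroup $\{s=0\}$ of $\bar\Gamma$, and put $C=\langle j\rangle\cong\mathbb Z/4$. For $n=3,7$ we put $C=1$.

A *surface in $\bar\Gamma$* is a homomorphism $\rho\colon\pi_1S\to\bar\Gamma$, with $S$ closed, connected, oriented and of positive genus. Every class in $H_2(\bar\Gamma)$ is represented by one. Define
$$\mathrm{sgn}(\rho)=\text{signature of }\langle\ ,\ \rangle_{p\rho},\qquad \chi^2(\rho)=\langle[s\rho],[s\rho]\rangle_{p\rho},$$
the latter only for $n\equiv3\pmod4$.

Both define homomorphisms $H_2(\bar\Gamma)\to\mathbb Z$: the first by (F6), and the second because it is evaluation of $\lambda_*([s]\cup[s])$. Both are unchanged by the stabilisation $\bar\Gamma_g\to\bar\Gamma_{g+1}$. Indeed, stabilising adds an orthogonal summand $H^1(S)\otimes\mathbb Z^2$ of signature $0$, in which $[s\rho]$ has no component.

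Let $g\ge3$. The coinvariants $H_G$ vanish, as they already do for the subgroup $\mathrm{GL}_g(\mathbb Z)\subset G$. So $H_1(\bar\Gamma)=H_1(G)$, and $C\to H_1(\bar\Gamma)$ is an isomorphism by (F5). Since $H_2(C)=0$, the universal coefficient theorem gives, for every abelian group $A$,
$$H^2(\bar\Gamma;A)\xrightarrow{\ \cong\ }\mathrm{Hom}(H_2(\bar\Gamma),A)\oplus H^2(C;A).\tag{3}$$

**Definition.** For $g\ge3$, and $n$ as in the respective lines of (2), the classes $\frac{\mathrm{sgn}}8$, $\frac{\chi^2}2$, $\frac{\chi^2-\mathrm{sgn}}8\in H^2(\bar\Gamma;\mathbb Z)$ are those that take the indicated values on surfaces and vanish on $C$. For $g<3$ they are pulled back along stabilisation.

The required divisibilities follow from Lemmas 1 and 2 below. By (3) the classes are compatible with stabilisation, and they are those of [Kra, Definitions 3.17 and 3.20]. Another choice of $F$ leaves $[s]$ unchanged and conjugates $C$, so it gives the same classes.

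## 3. Identifying a boundary

Call a compact connected oriented smooth $(2n+2)$-manifold $N$ *admissible* if $\partial N$ is a homotopy sphere and its stable tangent bundle is equipped with a lift to the $n$-connected cover of $BO$. The fundamental cohomology class of that cover pulls back to
$$\chi_N\in H^{n+1}(N;\Pi)=H^{n+1}(N,\partial N;\Pi).$$
For $n\equiv3\pmod 4$, put $\chi^2(N)=\langle\chi_N^2,[N,\partial N]\rangle$.

**Lemma 1.** *If $N$ is admissible, then $\partial N$ is given by the right side of (2), with $\mathrm{sgn}=\mathrm{sgn}(N)$ and $\chi^2=\chi^2(N)$. The coefficients are integers.*

*Proof.* Interior surgeries below the middle dimension make $N$ $n$-connected, and the lift extends over their trace [Kr99, Proposition 4]. They preserve $\partial N$, $\mathrm{sgn}(N)$ and $\chi^2(N)$. So assume that $N$ is $n$-connected.

Then $N$ is homotopy equivalent to a wedge of $(n+1)$-spheres, and $L=H_{n+1}(N)$ is a unimodular lattice. By the Whitney trick, each $x\in L$ is represented by an embedded sphere. Its normal bundle has Euler number $x\cdot x$ and stable class $\chi_N(x)$. By unimodularity we can choose $v\in L$ with
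$$\chi_N(x)=v\cdot x\ \text{ in }\Pi\qquad\text{for all }x\in L.$$
If $\Pi=\mathbb Z$, then $v\cdot v=\chi^2(N)$.

*Claim. If $v\cdot v=0$, then $8\mid\mathrm{sgn}(N)$ and $\partial N=\frac{\mathrm{sgn}(N)}8\Sigma_P$.*

If $v=0$, then $N$ is stably parallelisable and (F2) applies. Otherwise $v$ is a nonzero multiple of a primitive vector $u$. Then $u\cdot u=0$ and $\chi_N(u)=0$, so by (F1) the class $u$ is represented by an embedded $S^{n+1}\times D^{n+1}$.

Let $N_0$ be the complement of its interior. It is simply connected by general position. The map $x\mapsto u\cdot x$ from $L$ to $H_{n+1}(N,N_0)=\mathbb Z$ is onto, so $N_0$ is $n$-connected and $H_{n+1}(N_0)=u^\perp$.

The surgered manifold $N'=N_0\cup(D^{n+2}\times S^n)$ is obtained from $N_0$ by attaching cells of dimensions $n+2$ and $2n+2$. So $N'$ is $n$-connected, and each class in $H_{n+1}(N')$ is represented by a sphere in $N_0$. Since $\chi_N$ vanishes on $u^\perp$, the manifold $N'$ is stably parallelisable. It has the same boundary and signature as $N$, so (F2) proves the claim.

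We reduce to the claim by boundary connected sums. The three quantities $\partial N$, $\mathrm{sgn}(N)$ and $v\cdot v$ add under such sums and change sign with the orientation. The core spheres $x_1,x_2$ of $Q$ satisfy $x_i\cdot x_i=0$ and $x_1\cdot x_2=1$. Thus $\mathrm{sgn}(Q)=0$, and we may take $v_Q=\pm d(x_1+x_2)$, of square $2d^2$.

Suppose $n\ne3,7$. Then $L$ is even by (F1), so $v\cdot v=2k$ for an integer $k$. The claim, applied to the sum of $N$ and $-k$ copies of $Q$, gives
$$\partial N=\tfrac{\mathrm{sgn}(N)}8\Sigma_P+k\Sigma_Q.$$
For $n\equiv3\pmod4$ we have $k=\chi^2(N)/2$. For $n\equiv1\pmod 4$ the last term vanishes by (F3).

Suppose $n=3,7$. The Hopf disc bundle is bounded by the standard sphere and has $\mathrm{sgn}=\chi^2=1$. Adding $-\chi^2(N)$ copies of it to $N$, the claim gives
$$\partial N=\tfrac{\mathrm{sgn}(N)-\chi^2(N)}8\Sigma_P.$$
For $N=Q$ this says $\Sigma_Q=-\Sigma_P$, and the lemma follows. ∎

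## 4. A product of commutators bounds a punctured bundle

Let $\rho\colon\pi_1S\to\bar\Gamma$ be a surface. Lift $\rho(\alpha_i),\rho(\beta_i)$ to $\phi_i,\psi_i\in\mathrm{Diff}_\partial(W)$. As for any central extension, the value of $\varepsilon$ on $\rho$ is
$$\varepsilon(\rho)=\prod_i[\phi_i,\psi_i]\in\Theta.$$

**Lemma 2.** *There is an admissible $N$ with $\partial N=\varepsilon(\rho)$ and $\mathrm{sgn}(N)=\mathrm{sgn}(\rho)$, and with $\chi^2(N)=\chi^2(\rho)$ if $n\equiv3\pmod 4$.*

*Proof.* **Construction.** The product of commutators is isotopic, relative to $\partial W$, to a diffeomorphism $\delta$ supported in the interior of a disc $B\subset\operatorname{int}W$.

Write $S=S_0\cup D^2$. Since $S_0$ is a disc with bands attached, there is a smooth $W_g$-bundle $E_0\to S_0$ with monodromies $\phi_i,\psi_i$. Over $\partial S_0$ it is the mapping torus of $\delta$, which contains $(W_g\setminus\operatorname{int}B)\times S^1$. Glue along this subset and round corners to obtain
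$$N=E_0\ \cup\ (W_g\setminus\operatorname{int}B)\times D^2.$$

The boundary of $N$ is the union of $\partial B\times D^2$ and the mapping torus of $\delta|_B$. In other words, it is the standard sphere $\partial(B\times D^2)$, cut along the disc $B\times\{1\}$ and reglued by $\delta$. That disc lies in the equator $\partial(B\times D^1)$. So $\partial N$ is the twisted sphere defined by $\delta$.

**Intersection form.** By the Alexander trick, $\delta|_B$ is topologically isotopic to the identity relative to $\partial B$. We can therefore fill in the ball $B\times D^2$ and obtain a topological $W_g$-bundle
$$E=N\cup(B\times D^2)\to S.$$

Its Serre spectral sequence lies in columns $0,1,2$ and rows $0,n,2n$. It collapses because $n\ge3$. Hence
$$H^{n+1}(N;\mathbb Z)=H^{n+1}(E;\mathbb Z)\cong H^1(S;H).\tag{4}$$
By multiplicativity, (4) identifies the intersection form with $\langle\ ,\ \rangle_{p\rho}$, up to a universal sign. We orient $E$ so that this sign is $+$, and orient twisted spheres as the resulting boundaries $\partial N$. This convention does not depend on $g$ or $\rho$. Thus $\partial N=\varepsilon(\rho)$ and $\mathrm{sgn}(N)=\mathrm{sgn}(\rho)$.

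**Tangent bundle.** Since $TS$ is stably trivial, $TN$ is stably isomorphic to the vertical tangent bundle $T^v$ of $N\to S$. A point $*\in\partial W$ gives a section $S\times *\subset N$. Let $X=S\vee W\subset N$ be the union of this section and the copy of $W$ over a base point in $S_0$.

The inclusion $X\subset N$ is an isomorphism on $\pi_1$. By the spectral sequence, it is an isomorphism on $H_i$ for $i<n$ and onto on $H_n$. So $N/X$ is $n$-connected.

Stably frame $T^v|_X$ by $F$ on $W$ and by the constant frame along the section. This exhibits $T^v$ as the pullback of a stable bundle $\xi$ on $N/X$. As $N/X$ is $n$-connected, this makes $N$ admissible, and $\chi_N$ is the image of the corresponding class $\chi_\xi\in H^{n+1}(N,X;\Pi)$.

Now let $n\equiv3\pmod4$. Transporting $W$ around a based loop $\alpha$ in $S_0$ gives a map $W\times[0,1]\to N$, which descends to
$$c_\alpha\colon S^1\wedge W\to N/X.$$
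By the construction of the spectral sequence from the skeleta of $S$, the isomorphism (4) sends $\chi_N$ to the class of the crossed homomorphism
$$\alpha\mapsto c_\alpha^*\chi_\xi\in H^{n+1}(S^1\wedge W)=H.$$
Here $c_\alpha^*\chi_\xi$ is the clutching function of $c_\alpha^*\xi$ in $[W,SO]=H$. That function is the difference between $F$ and its transport around $\alpha$, which is $s(\rho(\alpha))$ up to a universal sign. So $\chi_N=\pm[s\rho]$, and $\chi^2(N)=\chi^2(\rho)$. ∎

Topological $W_g$-bundles over surfaces also appear in [KRe], where they are compared with smooth ones by smoothing theory.

## 5. The extension class

Both sides of (2) are compatible with stabilisation, so we may assume $g\ge3$. By Lemmas 1 and 2, they agree on every surface. By (3), it remains to show that $\varepsilon$ vanishes on $C$. There is nothing to prove for $n=3,7$. Otherwise we must lift $j$ to an element of order $4$, and it suffices to do so in $\Gamma_1$.

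As in [Kra], let $r$ be a reflection of $\mathbb R^{n+1}$ and put $J(x,y)=(ry,x)$. This linear map restricts to a diffeomorphism of $S^n\times S^n$ of order $4$. It acts on $H$ by $j$, and hence preserves the orientation.

We check that $s(J)=0$. The framing $F$ identifies $T(S^n\times S^n)\oplus\mathbb R^2$ with $\mathbb R^{2n+2}$ using the normal fields $(x,0)$ and $(0,y)$. The linear map $J$ interchanges these two fields. So, in this framing, $dJ\oplus\mathrm{id}$ at $(x,y)$ is the reflection in $(x,-y)^\perp$ followed by the constant matrix $J$. This map $S^n\times S^n\to O(2n+2)$ factors through $S^{2n+1}$, so it is nullhomotopic.

Thus $J$ lifts $j\in\bar\Gamma_1$, and (2) is proved.

## 6. Values and splitting

### (a) The sphere $\Sigma_Q$ is a value of $\varepsilon$ in every genus

By (F3) we may assume $n\equiv3\pmod 4$. Let $S$ be a torus, and let $\rho$ send its generators $\alpha,\beta$ to $de_1,df_1\in\ker p=dH$. The local system is trivial, so $\mathrm{sgn}(\rho)=0$. The class
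$$[s\rho]=d(\alpha^*\otimes e_1+\beta^*\otimes f_1)$$
has square $2d^2$. So $\varepsilon(\rho)=\Sigma_Q$ by (2).

### (b) The sphere $\Sigma_P$ is a value of $\varepsilon$ for $g\ge2$

For $n=3,7$ this follows from (a), since $\Sigma_P=-\Sigma_Q$. Otherwise it suffices to find a surface of signature $\pm8$ in $G\subset\bar\Gamma$, because $s$ vanishes on $G$. Let $\tilde G$ be the preimage of $G$ in the universal cover of $\mathrm{Sp}_{2g}(\mathbb R)$. By (F6), it suffices to show that $z^2$ is a product of commutators, that is, $2z=0$ in $H_1(\tilde G)$.

For $v\in H$ put $T_v^t(x)=x+t\lambda(v,x)v$. If $q(v)=1$, then $T_v=T_v^1$ lies in $G$, and the path $(T_v^t)_{0\le t\le1}$ defines a lift $\tilde T_v\in\tilde G$. Write $[v]$ for its class in $H_1(\tilde G)$.

Conjugating the path shows that $[v]$ depends only on the $G$-orbit of $\pm v$. If $q(v)=q(w)=1$ and $\lambda(v,w)=1$, then $T_vT_w(v)=-w$, so $[v]=[w]$.

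The vectors
$$a_1=e_1+f_1,\qquad a_2=e_2+f_2,\qquad b_1=f_1+a_2,\qquad b_2=f_2+a_1$$
have $q=1$, and satisfy $\lambda(a_1,a_2)=0$ and $\lambda(a_i,b_k)=\delta_{ik}$. Hence
$$[a_1\pm2a_2]=[b_1]=[a_1],\qquad [b_2]=[a_2].$$

Expanding both sides shows that, for all $t$,
$$T^t_{a_1+2a_2}\,T^t_{a_1-2a_2}=(T^t_{a_1})^2\,(T^t_{a_2})^8.\tag{5}$$
So the same identity holds for the lifts, and $8[a_2]=0$.

Next, $T_{a_2}T_{b_2}T_{a_2}$ is the quarter turn $a_2\mapsto-b_2$, $b_2\mapsto a_2$ of the plane spanned by $a_2,b_2$. Running through the three defining paths in turn moves $a_2$ along straight segments to $a_2-b_2$ and then to $-b_2$. The orbit map $\mathrm{SL}_2(\mathbb R)\to\mathbb R^2\setminus0$ is a homotopy equivalence, so the lift is also a quarter turn. A full turn generates $\pi_1\mathrm{Sp}_{2g}(\mathbb R)$, and we obtain the classical relation
$$(\tilde T_{a_2}\tilde T_{b_2}\tilde T_{a_2})^4=z^{\pm1}.$$
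Thus $z=\pm12[a_2]$, and $2z=\pm24[a_2]=0$.

### (c) The class $\frac{\mathrm{sgn}}8$ vanishes for $g=1$ and $n\ne3,7$

For $g\ge3$, (3) shows that $\frac{\mathrm{sgn}}8$ is the pullback along $p$ of its restriction to $G$. So in genus one it is pulled back from a class in $H^2(G_1;\mathbb Z)$ that vanishes on $C$.

In the corresponding central extension of $G_1$ by $\mathbb Z$, choose a lift $\hat\jmath$ of $j$ of order $4$, and any lift $\hat m$ of $m$. Then $\hat m\hat\jmath^2\hat m^{-1}=\hat\jmath^2c$ for some $c$ in the central subgroup $\mathbb Z$. Squaring gives $c^2=1$, so $c=1$. The lifts therefore satisfy the relations in (F5), and this extension splits.

### Conclusion

Formula (2) and (a)–(c) show that the values of $\varepsilon$ form $\langle\Sigma_Q\rangle$ for $g=1$ and $\langle\Sigma_P,\Sigma_Q\rangle$ for $g\ge2$. By (F2) and (F3), this group is nonzero if $g\ge2$ or $n\equiv3\pmod4$, so (1) does not split in these cases. If $g=1$ and $n\equiv1\pmod4$, then $\varepsilon=0$ by (2) and (c). This completes the proof of the theorem. ∎

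## 7. A complement

The same tools give Krannich's other extension theorem [Kra, Theorem A], which for $n=3,7$ is due to Crowley [Cr]:

*The map $p\colon\bar\Gamma\to G$ splits if and only if $n\ne3,7$ or $g=1$.*

The case $n\neq3,7$ was shown in §2, so let $n=3,7$.

Suppose $g\ge2$. Now every $T_v$ lies in $G$, so we can replace (5) by
$$T^t_{a_1+a_2}T^t_{a_1-a_2}=(T^t_{a_1})^2(T^t_{a_2})^2.$$
This gives $2[a_2]=0$, hence $z=0$, hence a surface in $G$ of signature $\pm4$. If $\sigma$ were a section of $p$, then $[s\sigma]\in H^1(G;H)$ would be killed by $2$, since $-1\in G$ is central. The image of our surface under $\sigma$ would then have $\chi^2=0$. This contradicts $8\mid\chi^2-\mathrm{sgn}$.

Suppose $g=1$. View $S^n$ as the unit quaternions or octonions, and consider the word maps (compare [Fr])
$$U(x,y)=(x,yx),\qquad V(x,y)=(xy^{-1},y).$$
Any two octonions generate an associative algebra, so $UVU$ and $VUV$ both send $(x,y)$ to $(y^{-1},yxy^{-1})$. On homology, $U$ and $V$ induce the standard generators of
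$$\mathrm{SL}_2(\mathbb Z)=\langle U,V\mid UVU=VUV,\ (UVU)^4=1\rangle.$$
The last relation also holds in $\bar\Gamma$, because $(UVU)^2$ lies over $-1$ and every element $(v,-1)$ of $H\rtimes G$ has square $1$. So $p$ splits. ∎
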